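\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\On}{\mathit{On}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Find}{\texttt{Find}}
\newcommand{\Watch}{\texttt{Watch}}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\title{The Cost of Disjunction in Graphs and MDPs:\\
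Completeness for Exhaustive Search and Subcubic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disjunction of $k$ objectives on a graph or Markov decision process (MDP)
with $n$ vertices and $m$ edges can usually be checked in time about $km$, one
objective at a time. Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer showed
that this is optimal on sparse MDPs under the Orthogonal Vectors Conjecture, and
conditionally optimal for combinatorial algorithms on dense inputs. We go beyond
both results.

First, we replace the hypothesis for sparse MDPs by one that is necessary as well
as sufficient. Disjunctive reachability, safety, B\"uchi and coB\"uchi queries,
disjunctive coB\"uchi objectives, and Rabin objectives all have the same running
time exponent, even for singleton target sets. It equals the exponent of general
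exhaustive search, that is, of testing $N$ candidates with an arbitrary
$O(N)$-time program. Second, we break the $km$ bound on dense inputs. For
$k=O(n)$ we solve all these problems, on graphs and on MDPs, in expected time
$n^{(3+\omega)/2+o(1)}$, where $\omega$ is the matrix multiplication exponent.
The previous bounds were cubic. We also show that reaching $n^{\omega+o(1)}$
would give the same bound for verifying dominance among $n$ vectors of
dimension~$n$.
\end{abstract}

\section{Introduction}

Many basic model-checking problems ask whether one of several requirements can
be met. The standard algorithms try the requirements in turn, which leads to
quadratic time on sparse models and cubic time on dense ones. This paper studies
when the work can be shared among the requirements.

\para{Models.}
We consider directed graphs and Markov decision processes (MDPs), with $n$
vertices and $m$ edges. In a graph, player~1 chooses every move. An MDP also has
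random vertices, at which the move is drawn from a distribution.

\para{Objectives.}
Reachability, safety, B\"uchi and coB\"uchi objectives require that a target set
be visited at least once, never, infinitely often and finitely often,
respectively. A Rabin pair combines a B\"uchi and a coB\"uchi requirement. A
Rabin objective is a disjunction of Rabin pairs, and a Streett objective is the
complement of a Rabin objective.

\para{Algorithmic questions.}
Given $k$ objectives, the \emph{disjunctive query} asks whether one of them can
be enforced with probability~1. The \emph{disjunctive objective} asks this for
their union. The two questions agree on graphs. We call the following the
\emph{six disjunctive problems}: disjunctive queries of reachability, of safety,
of B\"uchi and of coB\"uchi objectives; disjunctive coB\"uchi objectives; and
Rabin objectives.

\para{Earlier work.}
Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite{CDHL} proved two kinds
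of lower bounds for the six problems on MDPs.
\begin{enumerate}
\item Under the Orthogonal Vectors Conjecture (OVC) there is no
$O(m^{2-\varepsilon})$ or $O((km)^{1-\varepsilon})$ algorithm.
\item Under the combinatorial Boolean matrix multiplication conjecture there is
no \emph{combinatorial} $O(n^{3-\varepsilon})$ algorithm for $k=\Theta(n)$. For
safety, coB\"uchi and Rabin objectives this holds on graphs too.
\end{enumerate}
From these bounds they derived separations of MDPs from graphs, and of
disjunction from conjunction. Since then, maximal end-components and Streett
objectives have been solved in near-linear expected time~\cite{CDHS}, using the
decremental algorithm of~\cite{BPW} for strongly connected components (SCCs).
This gives $\Ot(km)$ time for all six problems, which to our knowledge is the best
previous bound. OVC drew much of its support from the Strong Exponential Time
Hypothesis. Refutations of the latter were announced in October 2026, while OVC
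itself remains open; see the account in~\cite{Chu}.

\para{Our results.}
Table~\ref{tab} gives an overview.
\begin{enumerate}
\item \emph{Completeness on MDPs} (Theorem~\ref{thm:complete}).
Let $\lambda\in[1,2]$ be the best exponent achievable for all problems of the
form ``does one of $N$ candidates pass a given $O(N)$-time test?''. For a given
start vertex, each of the six problems has exponent exactly $\lambda$ in the
input size. So the quadratic lower bounds of~\cite{CDHL} hold if and only if
$\lambda=2$. OVC is one of several hypotheses that imply this.

\item \emph{Subcubic algorithms} (Theorem~\ref{thm:dense}).
On graphs and MDPs, the winning sets of the six problems can be computed in
expected time
\[
 \Ot\bigl(kn^2/\min(k,n)^{(3-\omega)/2-\varepsilon}\bigr)
\]
for every $\varepsilon>0$. For $k=O(n)$ this is $O(n^{2.686})$ by~\cite{ADV}, and
$n^{2.625+o(1)}$ with the recently announced bound $\omega\le 9/4$~\cite{OAI}.

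\item \emph{A stronger reduction for dense graphs} (Theorem~\ref{thm:dom}).
Disjunctive safety on graphs is at least as hard as dominance verification, a
generalization of triangle detection for which we know of no
$n^{\omega+o(1)}$ algorithm.
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Bounds for the six disjunctive problems; $N$ is the input size.}\label{tab}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Previous~\cite{CDHL,CDHS} & This paper\\
\midrule
MDPs, exponent in $N$ & $2$, assuming OVC & exactly $\lambda$, unconditionally\\
Graphs and MDPs, $m=\Theta(n^2)$, $k=\Theta(n)$ & $\Ot(n^3)$ & $n^{(3+\omega)/2+o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\para{Significance of our results.}
The first result identifies the weakest hypothesis under which the lower bounds
for sparse MDPs can hold. It does the same for the separations. For example,
Rabin objectives on MDPs are polynomially harder than Streett objectives if and
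only if $\lambda>1$ (Corollary~\ref{cor:sep}). The second result shows that the
cubic lower bounds of~\cite{CDHL} become false when the word ``combinatorial''
is dropped.

\para{Technical contributions.}
\emph{Completeness.}
An attractor computation evaluates a monotone circuit that may contain cycles.
Heath, Kolesnikov and Ostrovsky~\cite{HKO} and Heath~\cite{Heath} showed that
cyclic circuits simulate random access machines with polylogarithmic overhead.
We use their idea to let one MDP run an arbitrary program, with the target set
selecting the input. Linear time with logarithmically many guessed bits goes back
to Buss and Goldsmith~\cite{BG}. The consequences of speeding up general
exhaustive search were studied by Williams~\cite{Wil}, and the program of basing
quadratic lower bounds on more expressive satisfiability problems was advanced
in~\cite{AHVW}.

\emph{Algorithms.}
We solve each objective with $\Ot(n)$ neighbor queries to changing vertex sets,
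and serve the queries of all $k$ computations by shared matrix products. The main
difficulty is to compute end-components with so few queries. For this we adapt
the separator hierarchy of Bernstein, Probst and Wulff-Nilsen~\cite{BPW} so that
it pays per vertex instead of per edge. The closest result we know is by Nogler,
Totschnig and Vassilevska Williams~\cite{NTV}, who compute the connected
components of many induced subgraphs of an \emph{undirected} graph in matrix
multiplication time.

\para{Outline.}
Section~\ref{sec:prelim} contains definitions, known facts and our hypothesis.
Section~\ref{sec:complete} proves completeness, Section~\ref{sec:dense} gives the
algorithms, and Section~\ref{sec:dom} gives the reduction from dominance.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use a word RAM with words of logarithmic length $w$. As usual, each
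instruction has a Boolean circuit that can be built in time $w^{O(1)}$.
Logarithms are to base~2, and $\Ot$ hides polylogarithmic factors.

\para{MDPs and end-components.}
An MDP $P$ is a directed graph $G=(V,E)$ in which every vertex has an outgoing
edge, with a partition of $V$ into player~1 vertices and random vertices. A
random vertex moves to a uniformly random successor; the exact probabilities do
not matter for our questions. A graph is an MDP without random vertices. An
\emph{end-component} (EC) is a set $X$ such that $G[X]$ is strongly connected and
has an edge, and no random vertex of $X$ has an edge leaving $X$. A \emph{MEC} is
a maximal EC.

\para{Objectives and winning sets.}
A play satisfies the Rabin pair $(L,U)$ if it visits $L$ infinitely often and $U$
finitely often. The B\"uchi and coB\"uchi objectives for a target set $T$ are the
pairs $(T,\emptyset)$ and $(V,T)$. A vertex is \emph{winning} for an objective if
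player~1 has a strategy that satisfies it with probability~1 from that vertex.
The winning set of a disjunctive query is the union of the $k$ winning sets. The
\emph{size} of an instance is $m+k+b$, where $b$ is the total size of the listed
sets.

\para{Attractors.}
The attractor $\Attr(T)$ is the least set $Z\supseteq T$ that contains every
random vertex with a successor in $Z$ and every player~1 vertex with all
successors in $Z$. For $F$ disjoint from $T$, we define $\Attr_F(T)$ in the same
way, except that vertices of $F$ are never added. Both take linear time to
compute.

We use the following known facts; see~\cite[Sections 3.1, 4, 5.1 and 5.2]{CDHL}.
Let $\Good(L,U)$ be the union of all ECs that meet $L$ and avoid $U$.

\begin{fact}\label{f:attr}
From $\Attr(T)$, every strategy reaches $T$ with positive probability. From any
other vertex, player~1 can keep the play outside $\Attr(T)$ forever. Hence the
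winning set for the safety objective is $V\setminus\Attr(T)$. An EC that avoids
$T$ also avoids $\Attr(T)$.
\end{fact}

\begin{fact}\label{f:good}
The winning set for the Rabin objective with pairs $(L_i,U_i)$ equals the winning
set for reaching $\bigcup_i\Good(L_i,U_i)$. It also equals the winning set for
reaching the union of the MECs that meet this set.
\end{fact}

\begin{fact}\label{f:reach}
Obtain $P'$ from $P$ by contracting every MEC to a player~1 vertex and deleting
the self-loops of player~1 vertices. Let $T'$ be the image of $T$, and let $Z$ be
the set of vertices of $P'$ without a path to $T'$. A vertex is winning for
reaching $T$ iff its image is not in $\Attr_{T'}(Z)$, computed in $P'$.
\end{fact}

For $W\subseteq V$, call a random vertex of $W$ \emph{leaking} if it has an edge
in $G$ that leaves its SCC of $G[W]$.

\begin{observation}\label{o:leak}
Delete leaking vertices from $W$, one at a time, until there are none. The SCCs
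of the remaining graph that have an edge are the maximal ECs contained in the
original set $W$.
\end{observation}
\begin{proof}
An EC contained in $W$ lies in one SCC, so none of its vertices is ever leaking.
At the end, every SCC with an edge is an EC.
\end{proof}

\begin{fact}\label{f:mec}
The MECs can be computed in time $O(n^2)$~\cite{CH}. The maximal ECs contained in
a given set can be computed deterministically in time $m^{1+o(1)}$.
\end{fact}

The second bound follows as in~\cite{CDHS}. By~\cite{BCK}, SCCs can be maintained
explicitly under edge deletions in deterministic total time $m^{1+o(1)}$. When an
SCC splits, the new leaking vertices are found by scanning the edges incident to
all parts but the largest. Each vertex is scanned $O(\log n)$ times.

\subsection{The Exhaustive Search Conjecture}

The \emph{exponent} of a problem is the infimum of all $\alpha\ge1$ such that a
bounded-error randomized algorithm solves instances of size $N$ in time
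$O(N^\alpha)$.

\begin{definition}
A \emph{linear-time predicate} $Q(x,i)$ takes a string $x$ of $N$ words and an
integer $0\le i<N$, and is computed deterministically in time $O(N)$. Its
\emph{search problem} asks, given $x$, whether $Q(x,i)=1$ for some $i$. Let
$\lambda$ be the supremum of the exponents of all these search problems.
\end{definition}

Trying every $i$ shows that $\lambda\le2$. By padding, the search problem of a
predicate computable in time $N^{1+o(1)}$ also has exponent at most $\lambda$.

\begin{conjecture}[Exhaustive Search Conjecture]
$\lambda=2$.
\end{conjecture}

\begin{observation}
If $\lambda<2$, then for some $\varepsilon>0$ there are algorithms with the
following running times:
\begin{enumerate}
\item $O(N^{2-\varepsilon})$ for finding an orthogonal pair among $N$ Boolean
vectors of dimension $N^{o(1)}$, so that OVC fails;
\item $O(m^{2-\varepsilon})$ for the diameter, radius and girth of directed graphs;
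\item $O(2^{(1-\varepsilon)v})$ for satisfiability of Boolean circuits with $v$
inputs and $2^{o(v)}$ gates.
\end{enumerate}
\end{observation}
\begin{proof}
The candidates are, respectively, the first vector of the pair, the source of a
breadth-first search, and an assignment to half of the inputs. In the second case
use binary search for the value. In the third, pad the circuit to length
$2^{v/2+o(v)}$ and let the test try all assignments to the other half.
\end{proof}

\section{Completeness of Disjunction in MDPs}\label{sec:complete}

In this section an instance includes a start vertex, and the task is to decide
whether it is winning.

\begin{theorem}\label{thm:complete}
Let $\Pi$ be any of the six disjunctive problems on MDPs.
\begin{enumerate}
\item The exponent of $\Pi$ is $\lambda$. This remains true if all target sets,
or both sets of every Rabin pair, are singletons.
\item Suppose $\lambda=2$, and let $0<\kappa\le1$ and $\varepsilon>0$. Then no
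algorithm solves all singleton instances with $k\le m^\kappa$ in time
$O(m^{1+\kappa-\varepsilon})$. In particular there is no $O(m^{2-\varepsilon})$
or $O((km)^{1-\varepsilon})$ algorithm.
\end{enumerate}
\end{theorem}

All reductions below are deterministic. So the theorem also holds when all
exponents, including $\lambda$, are defined by deterministic algorithms.

\subsection{From Programs to Cyclic Circuits}

A \emph{cyclic circuit} consists of input gates, AND gates of fan-in at least
one, and OR gates of any fan-in. The wiring may contain cycles. When some inputs
are switched on, the gates that are \emph{on} form the least set that contains
these inputs, every OR gate fed by a gate in the set, and every AND gate fed only
by gates in the set.

The next lemma is a monotone form of the simulations in~\cite{HKO,Heath}. Its two
ideas, memory cells that are read only once and a routing network that works
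online, are taken from~\cite{Heath}. We include a proof because we need both
monotonicity and a fast construction.

\begin{lemma}\label{l:ram}
Fix a linear-time predicate $Q$. Given $x$ of length $N$, one can build in time
$\Ot(N)$ a cyclic circuit with inputs $z_{j,\beta}$, for
$0\le j<\lceil\log N\rceil$ and $\beta\in\{0,1\}$, and a gate $o$, with the
following property. Let $i<N$ have bits $i_j$, and let $\On(i)$ be the set of
gates that are on when exactly the inputs $z_{j,i_j}$ are switched on. Then
$o\in\On(i)$ iff $Q(x,i)=0$.
\end{lemma}

\begin{proof}
\emph{Reading each cell once.}
We first turn the computation into $\tau=\Ot(N)$ steps of a special form. There
is a state, initially determined by $i$, and there are cells $0,\dots,2^H-1$,
where $H$ is least with $2^H>2\tau$. The state and each cell have
polylogarithmically many bits. Step $t\in\{1,\dots,\tau\}$ computes an address
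$p_t$ from the state and receives the content of cell $p_t$. It then computes the
next state and the content of cell $t$. Cells outside $\{1,\dots,\tau\}$ contain
zero. We require that the $p_t$ be distinct and that $p_t<t$ or $p_t=\tau+t$.

To achieve this, store the memory of the RAM as a binary trie of depth $w$, with
one node per cell. An inner node holds two pointers, a leaf holds a word, and a
null pointer stands for a subtree of zeros. The state holds the registers, the
root pointer and space for one path. A memory access reads the path to the
addressed leaf and writes an updated copy of this path into fresh cells,
bottom-up. A cell that has been read is thereby removed from the trie and is never
read again. A step with nothing to read uses $p_t=\tau+t$. The first $N$ accesses
write $x$, which is hardwired into these steps, and the machine idles after
halting. Each step is computed by ordinary Boolean circuits of polylogarithmic
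size.

\emph{Bundles.}
Represent a bit by two gates, its \emph{rails}, one for each value. A bundle of
bits is \emph{valid} if exactly one rail of each bit is on, and \emph{blank} if no
rail is on. The inputs form a valid bundle holding $i$. OR gates of fan-in zero
give bundles that are always blank. We use three acyclic components.
\begin{itemize}
\item A \emph{box} evaluates an ordinary circuit if all its input bundles are
valid, and outputs blank if one of them is blank. To build it, use De Morgan's
laws, and AND each output rail with a test that every input bit has a rail on.
\item A \emph{guard} ANDs all rails of a bundle with one given rail.
\item A \emph{merge} takes the rail-wise OR of two bundles.
\end{itemize}
Each step consists of two boxes, one before and one after the read. The initial
state and the zero cells are boxes with input $i$. Let $o$ be the rail for the
answer~0 in the final state. It remains to deliver cell $p_t$ to step $t$.

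\emph{The network.}
For each bit string $\gamma$ of length $H-h$, where $0\le h\le H$, we build a
module $\mathcal M_\gamma$ with $2^h$ ports. A port has a request bundle and a
reply bundle. The intention is that the addresses $p_t$ with prefix $\gamma$
arrive, in order of $t$, at ports $0,1,2,\dots$, and that the remaining ports stay
blank. There are enough ports because the addresses are distinct. Step $t$ uses
port $t-1$ of the module of the empty string. For $h=0$, the reply is a box that
takes the request and cell $\gamma$ and outputs the content of the cell.

Let $h>0$. A chain of boxes runs along the ports and passes on two counters. For
the request at port $a$ it computes the address bit $\beta$ following $\gamma$,
and the number $y<2^{h-1}$ of earlier ports whose request has the same bit. The
request together with $y$ is a \emph{packet}. The module has \emph{slots}
$(\beta,j,u)$ for $0\le j\le h$ and $0\le u<2^h$. The packet starts in slot
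$(\beta,0,a)$. From $(\beta,j,u)$ it moves to $(\beta,j+1,u')$, where $u'$ is $u$
with bit $j$ replaced by bit $j$ of $y$; bit~0 is the least significant. It ends
in slot $(\beta,h,y)$, which is connected to port $y$ of
$\mathcal M_{\gamma\beta}$. Final slots without a port have blank replies.

No two packets use the same slot. Indeed, suppose that packets from ports $a<a'$,
with numbers $y<y'$, meet in $(\beta,j,u)$. Then $a$ and $a'$ agree except in
their $j$ lowest bits, and $y\equiv y'\pmod{2^j}$. This contradicts
$0<y'-y\le a'-a<2^j$.

Each possible move is implemented by a guard, controlled by the rail of the packet
that selects this move. A slot merges its at most two incoming guards. The reply
of a slot or port is the merge of the replies of its two possible successors,
guarded by the same rails. The modules with a given $h$ have $O(H2^H)$ slots in
total. Hence the circuit is built in time $\Ot(N)$.

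\emph{Correctness.}
Give every bundle its intended value, with unused ports and slots and their
replies blank. Since packets do not collide, these values are consistent with
every box, guard and merge. So the intended gates form a closed set, and no other
gate is on.

Conversely, we show by induction on $t$ that all intended rails belonging to step
$t$ and its request are on. The state before step $t$ is valid, so $p_t$ is valid.
In each module the route of this request depends only on the request and on
counters produced by earlier requests. Hence it reaches the module of cell $p_t$.
That cell is constant or was produced by an earlier step, so it is valid. The
reply returns along the same route, and step $t$ completes.
\end{proof}

\subsection{From Cyclic Circuits to MDPs}

Take the circuit of Lemma~\ref{l:ram}. By inserting OR gates of fan-in one, we
may assume that $o$ is an OR gate and that AND gates are fed only by OR gates.
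Make every AND gate a player~1 vertex and every OR gate a random vertex, with
edges to the gates that feed it. The rules defining an attractor are then the
rules for switching gates on. The start vertex is $o$. Both reductions complete
this construction for a non-empty set $I\subseteq\{0,\dots,N-1\}$ of candidates.

\begin{reduction}\label{r:safe}
Add a random vertex $t_i$ for every $i\in I$. Make $z_{j,\beta}$ a random vertex
with edges to all $t_i$ with $i_j=\beta$. Finally, add an edge from every random
vertex to $o$. The target sets are $\{t_i\}$ and the Rabin pairs are
$(\{o\},\{t_i\})$, for $i\in I$.
\end{reduction}

\begin{lemma}\label{l:safe}
In Reduction~\ref{r:safe}, consider the disjunctive safety query, the disjunctive
coB\"uchi query or objective, or the Rabin objective. If $Q(x,i)=1$ for some
$i\in I$, then $o$ is winning. Otherwise no vertex is winning.
\end{lemma}
\begin{proof}
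Suppose $Q(x,i)=1$. Then $o\notin\On(i)$, so $\{t_i\}\cup\On(i)$ is closed under
the attractor rules and $o\notin\Attr(\{t_i\})$. Thus player~1 can avoid $t_i$
forever from $o$. Every play visits random vertices infinitely often, and each of
them has an edge to $o$. So $o$ is visited infinitely often with probability~1,
and it is winning in all four problems.

Suppose $Q(x,i)=0$. The attractor of $t_i$ contains $\On(i)$, and hence $o$. It
then contains all random vertices, and therefore all vertices. By
Fact~\ref{f:attr}, no vertex is winning for the safety objective of $t_i$, and no
EC avoids $t_i$. If this holds for all $i\in I$, then the other winning sets are
empty by Fact~\ref{f:good}.
\end{proof}

\begin{reduction}\label{r:reach}
For each $i\in I\cup\{\bot\}$ add a player~1 vertex $g_i$ whose only edge is a
self-loop. Make $z_{j,\beta}$ a player~1 vertex with edges to $g_\bot$ and to all
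$g_i$, $i\in I$, with $i_j\ne\beta$. Add a player~1 vertex $c$ with edges to all
$g_i$, and add an edge from every random vertex to $c$. The target sets are
$\{g_i\}$ for $i\in I$.
\end{reduction}

\begin{lemma}\label{l:reach}
In Reduction~\ref{r:reach}, $o$ is winning for the disjunctive reachability or
B\"uchi query iff $Q(x,i)=1$ for some $i\in I$.
\end{lemma}
\begin{proof}
The targets are absorbing, so the two queries agree. Fix $i\in I$ and let $F$
consist of all $g_{i'}$ with $i'\ne i$, including $g_\bot$. All successors of
$z_{j,\beta}$ are in $F$ iff $i_j=\beta$. Neither $g_i$ nor $c$ is attracted to
$F$. Hence $\Attr(F)=F\cup\On(i)$.

If $Q(x,i)=0$, then $o\in\Attr(F)$. Under every strategy the play is then absorbed
in $F$ with positive probability and misses $g_i$. If $Q(x,i)=1$, let player~1
stay outside $\Attr(F)$. At $c$ and at input vertices this means moving to $g_i$.
A play that never reaches $g_i$ must therefore visit random vertices infinitely
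often without ever moving to $c$. This has probability~0.
\end{proof}

\subsection{Proof of the Equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Both reductions take time $\Ot(N)$. They produce singleton instances with
$k=|I|$ and $N\le m=\Ot(N)$. Taking all candidates shows that the exponent of
$\Pi$ on singleton instances is at least $\lambda$.

For the second claim, split the candidates into $O(N^{1-\kappa})$ sets of size at
most $N^\kappa$. The assumed algorithm would solve every search problem in time
$\Ot(N^{2-\kappa}+N^{2-\varepsilon})$, so $\lambda<2$.

It remains to show that the exponent of $\Pi$ is at most $\lambda$. Consider an
instance of size $N$. By Facts~\ref{f:attr}--\ref{f:reach} and~\ref{f:mec}, we
can test in time $N^{1+o(1)}$ whether the start vertex is winning for the $i$-th
objective. Thus a disjunctive query is itself a search problem of exponent at
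most $\lambda$.

For a Rabin objective, compute the MECs. For each MEC $X$, form the instance
induced by $X$, keeping only the pairs with $L_i\cap X\neq\emptyset$. The sizes
$N_X$ of these instances sum to $O(N)$. By Fact~\ref{f:mec} we can test in time
$N_X^{1+o(1)}$ whether $X$ contains an EC that meets $L_i$ and avoids $U_i$. So
for any $\alpha>\lambda$ we can decide for all $X$ whether such an $i$ exists, in
total time $\Ot(\sum_X N_X^\alpha)=\Ot(N^\alpha)$. This includes $O(\log N)$
repetitions to reduce the error. Facts~\ref{f:good} and~\ref{f:reach} then give
the whole winning set in linear time.

For a disjunctive coB\"uchi objective, a MEC $X$ that misses some target set $T_i$
is good without further work. Every other MEC has $k\le\sum_i|T_i\cap X|$. So the
sizes of the remaining instances again sum to $O(N)$, and the same argument
applies.
\end{proof}

Call a problem \emph{polynomially harder} than another if its exponent is larger.

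\begin{corollary}\label{cor:sep}
Each of the following statements is equivalent to $\lambda>1$.
\begin{enumerate}
\item Disjunctive reachability (or B\"uchi, or singleton coB\"uchi) queries are
polynomially harder on MDPs than on graphs.
\item On MDPs, disjunctive safety (or B\"uchi, or coB\"uchi) queries are
polynomially harder than conjunctive ones.
\item On MDPs, Rabin objectives are polynomially harder than Streett objectives.
\end{enumerate}
\end{corollary}
\begin{proof}
In each comparison the first problem has exponent $\lambda$. The second has
exponent~1. In the first two items it takes linear time plus at most one MEC
computation~\cite{CDHL}, and Fact~\ref{f:mec} applies. Streett objectives take
near-linear expected time~\cite{CDHS}.
\end{proof}

\section{Algorithms for Dense Graphs and MDPs}\label{sec:dense}

Let $\MM(n,k)$ bound the time to multiply an $n\times n$ by an $n\times k$
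zero-one matrix over the integers. We assume $n^2+nk\le\MM(n,k)=O(kn^2)$ and
$n\ge2$.

\begin{theorem}\label{thm:dense}
On graphs and MDPs, the winning set of each of the six disjunctive problems can be
computed without error in expected time $\Ot\bigl(n\sqrt{k\cdot\MM(n,k)}\bigr)$.
For $k=O(n)$ this is at most $n^{(3+\omega)/2+o(1)}$.
\end{theorem}

Cutting the matrices into square blocks of side $\min(k,n)$ gives the bound stated
in the introduction. We first define operations that can be executed quickly in
bulk. We then show that attractors and end-components need only $\Ot(n)$ of them.

\subsection{Neighbor Operations}

Fix a directed graph $G$ on $\{1,\dots,n\}$. An algorithm may keep any number of
vertex sets, initially empty, with insertions, deletions and membership tests. It
may also use the following operations on sets $Y\subseteq X$, each for either
in-neighbors or out-neighbors.
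\begin{description}
\item[$\Find(v,X,Y)$] returns the least neighbor of $v$ in $X\setminus Y$, or
reports that there is none.
\item[$\Watch(v,X,Y)$] creates a \emph{watch}, which \emph{expires} as soon as $v$
has no neighbor in $X\setminus Y$. From this call on, $X$ and $Y$ must only lose
vertices, and a vertex of $Y$ must leave $Y$ exactly when it leaves $X$. The
algorithm is notified of expired watches, simultaneous ones in order of creation.
\end{description}
We omit $Y$ when it is empty. A watch is cancelled by ignoring it. The \emph{cost}
of an algorithm is the number of these operations plus the number of its other
steps.

\begin{lemma}\label{l:batch}
Suppose that $k$ algorithms work on the same graph and each has expected cost at
most a known bound $\Ot(n)$. Then the answers of all of them, each determined by
its input, can be computed in expected time
$\Ot\bigl(n\sqrt{k\cdot\MM(n,k)}\bigr)$.
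\end{lemma}
\begin{proof}
Let $\Gamma$ be the adjacency matrix and let $B=\lceil\sqrt{\MM(n,k)/k}\,\rceil$.
A \emph{product} is the computation of $\Gamma z$ and $\Gamma^{\mathsf T}z$ for
one vector $z\in\{0,1\}^n$.

\emph{Counting.}
A \emph{counter} for a set stores the indicator vector $z$ of an earlier version
of the set, the vectors $\Gamma z$ and $\Gamma^{\mathsf T}z$, and a list of the
fewer than $B$ updates made since. Initially $z=0$, which is stored implicitly.
The number of neighbors of $v$ in the current set is found in time $O(B)$, by
correcting the stored entry once for each listed update. When the list reaches
length $B$, we renew $z$, using $O(n)$ time and one product.

\emph{Finding.}
Given an order of the vertices, keep a counter for $X\cap J$ for each set $X$ and
each dyadic interval $J$ of the order. Counters are created when first needed, and
an update affects $O(\log n)$ of them. Subtracting the count for $Y\cap J$ from
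that for $X\cap J$ tells us whether $v$ has a neighbor in $(X\setminus Y)\cap J$.
So binary search finds the first neighbor in $X\setminus Y$ in time
$O(B\log n)$. For $\Find$ we use the natural order.

\emph{Watching.}
We keep the same structures for a uniformly random order $\pi$. A watch stores the
first neighbor under $\pi$, and searches again when that neighbor is deleted from
$X$. The notifications do not depend on $\pi$, so neither does the behavior of the
algorithm. Fix its own random choices. List the $d$ neighbors covered by a watch
in order of deletion, with those never deleted last. The $j$-th neighbor causes a
search only if it is first under $\pi$ among the last $d-j+1$. This has
probability $1/(d-j+1)$. Hence a watch causes $O(\log n)$ searches in expectation.

\emph{Batching.}
Each algorithm thus makes at most $q=\Ot(n)$ updates, searches and other steps in
expectation. Stop it after $2q$ of them. It then requests $\Ot(n/B)$ products and
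uses $\Ot(nB+n^2/B)$ further time. Run each of the $k$ algorithms until it requests
its next product, answer all requests by two matrix multiplications, and repeat.
The total time is
\[
 \Ot\Bigl(\frac nB\,\MM(n,k)+knB+\frac{kn^2}{B}\Bigr)
 =\Ot\Bigl(n\sqrt{k\cdot\MM(n,k)}\Bigr).
\]
Each algorithm finishes with probability at least $1/2$. Restart the others with
fresh randomness. The expected number of repetitions is $O(1+\log k)$.
\end{proof}

\begin{lemma}\label{l:attr}
An attractor $\Attr_F(T)$, and the set of vertices with a path to $T$, can be
computed at cost $O(n)$.
\end{lemma}
\begin{proof}
Keep the set $X$ of vertices not yet attracted and the set $R$ of random vertices
in $X\setminus F$. Every player~1 vertex in $X\setminus F$ watches its
out-neighbors in $X$, and is attracted when the watch expires. For every attracted
vertex $u$, call $\Find(u,R)$ for in-neighbors and attract the result, until none
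is left. Every vertex is attracted at most once. For the second task, treat all
vertices as random.
\end{proof}

\subsection{Strongly Connected Components under Vertex Deletions}

\begin{proposition}\label{p:scc}
Let $W\subseteq V$ lose vertices one at a time, in an order that is revealed
online but does not depend on the random choices of the algorithm. The SCCs of
$G[W]$ can be maintained at expected total cost $\Ot(n)$. They are stored as
\emph{clusters}: a cluster only loses vertices after its creation, and each vertex
belongs to $O(\log n)$ clusters over time.
\end{proposition}

The hierarchy, the separators and the random roots below follow~\cite{BPW}. Random
roots were used earlier in~\cite{RZ}, and the distance layers go back
to~\cite{ES}. The main change is Lemma~\ref{l:dist}, which avoids scanning edges.

\para{Levels.}
There are levels $\ell=0,\dots,\lfloor\log n\rfloor+1$. Level $\ell$ has a growing
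set $S_\ell$ of \emph{separator} vertices, and its clusters are the SCCs of
$G[W\setminus S_\ell]$. A vertex stays in $S_\ell$ when it is deleted from $W$. We
put $S_0=V$, so level~0 has no clusters. We will ensure that
$S_{\ell+1}\subseteq S_\ell$ and $|S_{\ell+1}|\le|S_\ell|/2$. Then the top level
has no separators and maintains the SCCs of $G[W]$.

Each update is processed from the lowest level upwards, and the initialization
counts as update~0. We describe level $\ell+1$. Write $S=S_\ell$ and
$S'=S_{\ell+1}$, and call the clusters of level $\ell$ \emph{blocks}. Initially
$S'=\emptyset$ and $W$ is the only cluster. The following holds at all times:
\begin{equation}\label{inv}
\text{$S'\subseteq S$, the clusters partition $W\setminus S'$, and each SCC of
$G[W\setminus S']$ lies in one cluster.}
\end{equation}
In particular, every block lies in one cluster $X$, and the blocks in $X$ are the
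SCCs of $G[X\setminus S]$.

For a cluster $X$, let $\nu$ be its size at creation. Let $d(u,v)$ be the least
number of vertices of $S$ on a path from $u$ to $v$ in $G[X]$, counting both ends.
These distances obey the triangle inequality and never decrease. Set
\[
 \eta=\frac1{2\log n},\qquad
 \rho=2\lceil\log_{1+\eta}n\rceil+4=O(\log^2n).
\]

\para{Searches.}
For $v\in X$ and $j\ge1$, let $A_j=\{u\in X\mid d(v,u)\le j\}$ and
$\partial_j=S\cap(A_{j+1}\setminus A_j)$. Then $\partial_j$ is exactly the set of
out-neighbors of $A_j$ in $X\setminus A_j$. A \emph{forward search} from $v$
computes these sets for $j=1,2,\dots$. It \emph{succeeds} at the first $j$ with
\begin{equation}\label{sep}
 |\partial_j|\le\eta\cdot\min\bigl(|S\cap A_j|,\
 |(S\cap X)\setminus(A_j\cup\partial_j)|\bigr).
\end{equation}
It \emph{aborts} as soon as it has discovered more than $2\nu/3$ vertices. A
\emph{backward search} does the same with all edges reversed.

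\begin{lemma}\label{l:search}
A forward (backward) search from $v$ discovers only vertices at distance at most
$\rho$ from (to) $v$. Its cost is linear in the number of discovered vertices. If
it succeeds, these are the vertices of $A_j\cup\partial_j$.
\end{lemma}
\begin{proof}
Use breadth-first search with vertex weights 0 and 1, and let $Y$ be the set of
discovered vertices. To scan $u$, call $\Find(u,X,Y)$ until it fails. Each call
discovers a vertex or ends a scan, and scanning $A_j$ reveals $\partial_j$. We
store $|S\cap X|$ with the cluster, so~\eqref{sep} is tested at constant cost.

Let $a_j=|S\cap A_j|$ and $s=|S\cap X|$. If \eqref{sep} fails for $j$, then
$a_{j+1}>(1+\eta)a_j$ or $s-a_j>(1+\eta)(s-a_{j+1})$. The $a_j$ are non-decreasing
integers in $[0,s]$, so each alternative occurs at most $1+\log_{1+\eta}n$ times.
Hence the search ends with $j+1\le\rho$.
\end{proof}

To \emph{split} $X$ after a successful search, remove $A_j\cup\partial_j$ from
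$X$, add $\partial_j$ to $S'$, and make $A_j$ a new cluster. No cycle of
$G[X\setminus\partial_j]$ meets both $A_j$ and the rest, so \eqref{inv} is
preserved. The new cluster has size at most $2\nu/3$. Clusters are created only in
this way, so on every level each vertex belongs to $O(\log n)$ clusters over time.

\begin{lemma}[Distance structure]\label{l:dist}
Let $r\in X$. For as long as $r$ stays in $X$, the vertices $v\in X$ with
$d(r,v)>4\rho$ or $d(v,r)>4\rho$ can be maintained at total cost
$O(\nu\rho\log n)$.
\end{lemma}
\begin{proof}
By symmetry consider distances from $r$. We maintain
$D_j=\{v\in X\mid d(r,v)\le j\}$ for $0\le j\le4\rho$. Define support as follows.
\begin{itemize}
\item A vertex $v\in S\cap D_j$ is \emph{supported} in $D_j$ if $j\ge1$ and either
$v=r$ or $v$ has an in-neighbor in $D_{j-1}$.
\item A block $Z\subseteq D_j$ is \emph{supported} in $D_j$ if $r\in Z$ or there is
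an edge from $D_j\setminus Z$ to $Z$.
\end{itemize}
Start with $D_j=X$ for all $j$. A vertex leaving $X$ is removed from every $D_j$.
At the start, and after each change of $X$, $S$ and the blocks, delete unsupported
vertices and blocks from the respective $D_j$ until none is left. New blocks are
subsets of old ones, so each block is contained in $D_j$ or disjoint from it.

A vertex at distance at most $j$ is never deleted from $D_j$. Indeed, distances do
not decrease, and a shortest path supplies the support. Conversely, suppose that
everything is supported, and follow supports backwards from a vertex of $D_j$. The
index drops at each vertex of $S$, and the edges between blocks form an acyclic
graph. So we arrive at $r$, and obtain a path with at most $j$ vertices of $S$.
Thus the sets $D_j$ are correct.

It remains to detect loss of support. For $j\ge 1$, each $v\in S\cap D_j$ watches
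its in-neighbors in $D_{j-1}$. For a block $Z$, let $Z^0$ be its vertex set when
this structure first sees it. While $Z\subseteq D_j$, we keep the set
$D_j\cap Z^0$ and two kinds of watches:
\begin{enumerate}
\item[(a)] each $v\in Z$ watches its in-neighbors in $D_j\setminus Z^0$, by
$\Watch(v,D_j,D_j\cap Z^0)$;
\item[(b)] each $u\in(Z^0\setminus Z)\cap D_j$ watches its out-neighbors in $Z$.
\end{enumerate}
When a vertex leaves $Z$, its watch of kind (a) is replaced by one of kind (b).
When it leaves $D_j$, its watches for this $j$ are cancelled. All watched sets
only shrink, as required. An edge from $D_j\setminus Z$ to $Z$ starts either
outside $Z^0$ or in $Z^0\setminus Z$. So such an edge exists iff one of these
watches is neither expired nor cancelled, and we keep a count of those watches.

Each vertex lies in $O(\log n)$ sets $Z^0$. It therefore causes $O(\log n)$
operations for each $j$.
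\end{proof}

A cluster may have a \emph{root}, for which we keep the distance structure. New
clusters have none. In an update, we remove the deleted vertex from its cluster
and drop the root if it was that vertex. We then pass on the changes of level
$\ell$ and run the following procedure on every affected or newly created cluster.

\begin{algo}[Repair of a cluster $X$]\label{a:repair}
While $X$ is non-empty, perform the first applicable step.
\begin{enumerate}
\item If $X$ has no root, take any $v\in X$ and run the forward and backward
searches from $v$ in lock-step. As soon as one succeeds, split $X$. If both abort,
choose a root uniformly at random from $X$ and build its distance structure.
\item If $X$ has root $r$ and some $v$ has $d(r,v)>4\rho$ (respectively
$d(v,r)>4\rho$), run the backward (respectively forward) search from $v$. If it
succeeds, split $X$. If it aborts, drop the root.
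\item Otherwise stop.
\end{enumerate}
\end{algo}

By Lemma~\ref{l:search}, a split in Step~2 does not remove the root.

\begin{lemma}\label{l:roots}
The expected number of roots chosen for a cluster is at most~3.
\end{lemma}
\begin{proof}
Fix all random choices of the lower levels. This fixes the sets $W^t$ and $S^t$
after each update $t$. Consider a moment at which a root is about to be chosen,
and let $X_0$ be the current vertex set of the cluster. Call a vertex \emph{heavy
at time $t$} if, in $G[X_0\cap W^t]$ with distances measured by $S^t$, more than
$2\nu/3$ vertices are within distance $\rho$ from it and more than $2\nu/3$ are
within distance $\rho$ to it.

Both searches have just aborted, so there is a heavy vertex now. Let $t^*$ be the
last time with a heavy vertex, and let $v^*$ be such a vertex. Let $K$ be the
intersection of its two balls at time $t^*$, so $|K|>\nu/3$. None of this depends
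on the root $r$ about to be chosen. Hence $r\in K$ with probability at least
$1/3$. We show that in this case $r$ is the last root of the cluster.

For each $u\in K$ take shortest paths from $v^*$ to $u$ and back, at time $t^*$.
Let $K^+\supseteq K$ be the set of vertices on these paths. Inside $G[K^+]$ every
vertex is within distance $2\rho$ from and to $v^*$, and so within $3\rho$ from
and to $r$. The same is true at earlier times, because $S$ only grows.

We claim that until the end of update $t^*$ we have $K^+\subseteq X$ and the root
is not dropped. No vertex of $K^+$ is deleted from $W$ in this period. Suppose the
claim holds so far, and Step~2 searches backwards from $v$ with $d(r,v)>4\rho$.
Every discovered vertex $u$ has $d(u,v)\le\rho$, hence $d(r,u)>3\rho$ and
$u\notin K^+$. So the search discovers fewer than $2\nu/3$ vertices and succeeds,
and the split keeps $K^+$ in $X$. Forward searches are symmetric. This proves the
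claim.

After update $t^*$ there is no heavy vertex. Distances in $G[X]$ are at least those
in $G[X_0\cap W^t]$, so the two searches of Step~1 never both abort again. Thus
each root is the last with conditional probability at least $1/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scc}]
\emph{Cost.}
Consider a cluster of initial size $\nu$. The cost of a successful search, and of
the search run in lock-step with it, is linear in the number of vertices that
leave the cluster. This totals $O(\nu)$. For each root, the remaining searches cost
$O(\nu)$ and the distance structure costs $O(\nu\rho\log n)$. By
Lemma~\ref{l:roots}, the expected cost of the cluster, given the history up to its
creation, is $O(\nu\log^3n)$. The initial sizes on one level sum to $O(n\log n)$.
So all levels together have expected cost $O(n\log^5n)$.

\emph{Correctness.}
After the repairs, every non-empty cluster has a root at finite distance from and
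to all its vertices. So it is strongly connected, and by \eqref{inv} the clusters
are the SCCs of $G[W\setminus S']$.

It remains to show $|S'|\le|S|/2$. Fix a time and let $S$ be the set at that time.
Since $S$ only grows, \eqref{sep} holds for every earlier split with this $S$ on
the right. For each split, charge $\eta$ to every vertex of $S$ on the side that
has fewer of them. Whenever a vertex is charged, the number of vertices of $S$ in
its cluster at least halves. So it is charged at most $\log n$ times, and
$|S'|\le\eta|S|\log n=|S|/2$.
\end{proof}

\subsection{End-Components and Winning Sets}

\begin{proposition}\label{p:ec}
The maximal ECs contained in a given set $W$ can be computed at expected cost
$\Ot(n)$.
\end{proposition}
\begin{proof}
Apply Observation~\ref{o:leak}, always deleting the least leaking vertex. The order
of deletions is determined by the input, so Proposition~\ref{p:scc} applies. A
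leaking vertex stays leaking until it is deleted. Keep the known leaking vertices
in a priority queue, and the other random vertices of $W$ in a set $R$. After each
update, including the initialization, move the following vertices from $R$ to the
queue:
\begin{enumerate}
\item the in-neighbors of the deleted vertex;
\item for each top-level cluster $C$ created in this update, the vertices of $C$
with an out-neighbor in $V\setminus C$;
\item for each such $C$ and each $u\in C$, the in-neighbors of $u$ in
$R\setminus C$.
\end{enumerate}
All these vertices are leaking. None is missed: if an edge ceases to lie inside an
SCC, then one of its ends was deleted or moved to a new cluster, and at the
initialization all clusters are new.

The three kinds are found with $\Find(u,R)$, $\Find(u,V,C)$ and
$\Find(u,R,R\cap C)$. Each call is charged to a vertex leaving $R$, a deleted
vertex, or a vertex of a new cluster. So there are $O(n\log n)$ calls.
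\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Compute the MECs and the contracted MDP $P'$ in time $O(n^2)$. By
Facts~\ref{f:attr} and~\ref{f:reach} and Lemma~\ref{l:attr}, a safety objective has
cost $O(n)$ on the graph of $P$, and a reachability objective has cost $O(n)$ on
the graph of $P'$. Lemma~\ref{l:batch} therefore gives all $k$ winning sets within
the claimed time. This solves safety and reachability queries.

In the other four problems the objectives are pairs $(L_i,U_i)$. The set
$\Good(L_i,U_i)$ is the union of those maximal ECs contained in $V\setminus U_i$
that meet $L_i$. Proposition~\ref{p:ec} and Lemma~\ref{l:batch} give these $k$
sets. By Fact~\ref{f:good}, it remains to solve a disjunctive reachability query
with these sets as targets, or a single reachability objective for their union.
Reading the input and forming unions takes time $O(n^2+kn)$.
\end{proof}

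\section{A Conditional Lower Bound for Dense Graphs}\label{sec:dom}

The reductions from triangle detection in~\cite{CDHL} leave room for an
$n^{\omega+o(1)}$ algorithm. We do not reach this bound, and the following theorem
shows an obstacle.

In \emph{dominance verification} we are given vectors
$a_1,\dots,a_n,c_1,\dots,c_n$, each with $n$ word-sized integer coordinates, and a
set $F$ of pairs. We must decide whether $a_u\le c_v$ coordinatewise for all
$(u,v)\in F$. With coordinates in $\{0,1\}$ this is the problem of deciding whether
a tripartite graph is triangle-free. In general, the fastest methods we know use
the dominance product. It takes time $n^{(3+\omega)/2+o(1)}$~\cite{Mat}, and
rectangular matrix multiplication gives a small improvement for the current bounds
on $\omega$~\cite{Yus}.

\begin{theorem}\label{thm:dom}
Suppose that, for disjunctive safety, disjunctive coB\"uchi or Rabin objectives on
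graphs with $k\le n$, non-emptiness of the winning set can be decided in time
$O(n^\alpha)$, where $\alpha\ge2$. Then dominance verification can be solved in
time $\Ot(n^\alpha)$.
\end{theorem}

We use the Bene\v{s} network~\cite{Ben}. For $s$ a power of two, it is an acyclic
graph with $s$ inputs, $s$ outputs and $O(s\log s)$ edges. Every bijection from
inputs to outputs is realized by vertex-disjoint paths, which can be found in time
$\Ot(s)$. By padding, assume that $n$ is a power of two.

\begin{reduction}\label{r:dom}
Take one vertex for each of the $2n$ vectors, and an edge from $a_u$ to $c_v$ for
each $(u,v)\in F$. Add a Bene\v{s} network with $2n$ inputs and subdivide its
edges. Give each vector an edge to an input of its own and an edge from an output
of its own. For each coordinate $i$, sort the vectors by that coordinate, placing
$a$-vectors before $c$-vectors in ties. Choose disjoint paths through the network
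from each vector to the next one in this order. Let $T_i$ consist of the network
vertices on none of these paths.
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Deleting $T_i$ leaves the edges given by $F$ and one path that visits all vectors
in the $i$-th order. This graph has a cycle iff an edge of $F$ points backwards in
that order, that is, iff some $(u,v)\in F$ violates dominance in coordinate $i$.
The winning set for disjunctive safety or coB\"uchi with targets $T_i$, or for the
Rabin pairs $(V,T_i)$, is non-empty iff some $T_i$ is avoided by a cycle. The graph
has $O(n\log n)$ vertices and $n$ target sets, and is built in time $\Ot(n^2)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Measured by input size, the six disjunctive problems on MDPs are exactly as hard as
general exhaustive search. On dense inputs they can be solved in truly subcubic
time. Three questions remain open.

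First, we do not determine $\lambda$. By Theorem~\ref{thm:complete}, doing so is
the same as determining the exponent of any one of the six problems. Second, for
dense inputs with $k=\Theta(n)$ a gap remains between $\omega$ and $(3+\omega)/2$.
Our algorithms also use integer products, so they do not give an equivalence with
Boolean matrix multiplication. Third, our completeness proof needs random vertices,
and it does not settle whether Rabin objectives on sparse graphs need quadratic
time.

\end{document}
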